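\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\tG}{\widetilde{\mathcal G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Nine of the twelve Compton form factors from an unpolarized proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve exactly the problem of extracting the twelve complex Compton form
factors (CFFs) from deeply virtual Compton scattering on an unpolarized proton.
For $Q^2$-independent CFFs, as assumed in the Jefferson Lab Hall A fit, polarized
electrons of one energy at five generic values of $Q^2$ uniquely determine
$\cH$, $\cE$ and $\tH$ for all three photon helicity transitions, under two
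explicit nonvanishing conditions. Logarithmic scaling violations can be included
when an interval of $Q^2$ is measured. The three CFFs $\tE$ are determined up to
exactly two phases, on which no cross section of this type depends.

We also show that the 24-parameter fit of a single kinematic bin is equivalent
to a convex problem. This gives sharp, finite limits on all four
helicity-conserving CFFs with no assumption on $Q^2$ dependence or helicity flip.
\end{abstract}

\maketitle

This letter determines how much of the $\gamma^*p\to\gamma p$ amplitude can be
recovered from the reaction $e(k)p(p)\to e(k')p(p')\gamma(q')$ when only the beam
is polarized. We write $q=k-k'$, $\Delta=p'-p$, $P=p+p'$, $Q^2=-q^2$,
$t=\Delta^2$, $x_B=Q^2/(2p\cdot q)$ and $y=Q^2/(2ME_bx_B)$, where $M$ is the
proton mass and $E_b$ the beam energy. The angle between the leptonic and
hadronic planes is $\phi$. At large $Q^2$, deeply virtual Compton scattering
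(DVCS) probes the generalized parton distributions of the proton~\cite{GPD}. It
interferes with the Bethe-Heitler (BH) process, which is fixed by the elastic
form factors $G_E(t)$ and $G_M(t)$.

We use the CFFs of Braun, Manashov, M\"uller and Pirnay (BMMP)~\cite{BMMP}, whose
photon helicities refer to a frame with collinear photons. There are four CFFs
$\cH,\cE,\tH,\tE$ for each of the transitions $++$, $0+$ and $-+$. We label them
by the initial helicity $a=+,0,-$ alone, so that $\cH_+\equiv\cH_{++}$. We work
at lowest order in QED with massless leptons, and make no expansion in $1/Q$.
Throughout, $G_EG_M\ne0$, the kinematics lie in the interior of the physical
region with $Q^2>-t$, and final polarizations are summed.

With polarized targets and both beam charges, there are in principle enough
observables to separate all the CFFs~\cite{BMK,BMJ}. Polarized targets also
underlie the twist-two extraction of Ref.~\cite{Shiells}. For an unpolarized
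target the question has been studied numerically. Local twist-two fits constrain
a few of the eight real parameters~\cite{Guidal,Adams}, and their Jacobian has
recently been mapped~\cite{Ranjan}. Varying the beam energy helps to separate the
interference from the squared DVCS term~\cite{Defurne,Kriesten}. A recent global
fit adds two helicity-flip CFFs to the four leading ones~\cite{Mezrag}. The work
closest to ours is that of the Hall A Collaboration~\cite{HallA}. It fitted all
24 real parameters to several $Q^2$ settings at fixed $(x_B,t)$, neglecting their
$Q^2$ dependence, and reported the four helicity-conserving CFFs. Whether such a
fit has a unique solution was not established. We find that exactly 22 of its
parameters can be determined, and we construct them by linear algebra.

We first need a compact form of the exact cross section, which is known as a
harmonic series from Ref.~\cite{BMJ}. A related amplitude-level treatment in
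another frame, with leading-power DVCS, is given in Ref.~\cite{Qiu}. Set
$D=\sqrt{-t}$, $W_t=\sqrt{4M^2-t}$ and
\begin{equation}
w=\tau^2=\frac{-t}{Q^2},\quad \nu=\frac2{x_B}-1,\quad
\xi=\frac{1-w}{\nu-w},\quad \rho=\frac D{W_t},\quad
\theta=\sqrt{1-\frac{\xi^2}{\rho^2}},\quad \delta=\frac{2\tau}{\theta}.
\label{vars}
\end{equation}
Here $\xi=-\Delta\cdot q'/P\cdot q'$ is the BMMP skewness. At fixed $(x_B,t)$,
the numbers $\nu>1$ and $\rho<1$ are constants, and $Q^2$ enters through $w$.
Choose the frame
\begin{align}
q&=(0,0,0,Q),& k,k'&=\tfrac Q2(c,X,Y,\pm1),\nonumber\\
q'&=\tfrac Q2(1-w)(1,0,0,1),& P&=W_t(n\cosh\beta+e_x\sinh\beta),
\label{frame}
\end{align}
where $n=(1+w,0,0,w-1)/(2\tau)$ is a unit vector orthogonal to $\Delta$. The
definition of $\xi$ gives $\cosh\beta=\rho/\xi$ and $\tanh\beta=\theta$. We write
$X+iY=se^{i\psi}$, with $s^2=c^2-1$, and $z=(X+iY)/(c+1)$. The variable
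$c=1+4k\cdot q'/(Q^2+t)$ is a nonconstant affine function of $\cos\phi$, and $Y$
is proportional to $\sin\phi$.

With $\varepsilon_\pm=(0,1,\pm i,0)/\sqrt2$ and $\varepsilon_0=(1,0,0,0)$, the
CFFs are defined by
\begin{equation}
T_a\equiv(-1)^{a-1}\varepsilon^*_{+\mu}T^{\mu\nu}\varepsilon_{a\nu}
=m_\mu\,\bar u(p')\Big[\gamma^\mu\cH_a+\frac{i\sigma^{\mu\nu}\Delta_\nu}{2M}\cE_a
+\gamma^\mu\gamma_5\tH_a+\frac{\Delta^\mu\gamma_5}{2M}\tE_a\Big]u(p),
\end{equation}
where $m=(q+q')/P\cdot(q+q')$. This is the definition of Ref.~\cite{BMMP}, up to
sign conventions that play no role here. It is convenient to use
\begin{equation}
\cG=\cH+\frac{t}{4M^2}\cE,\qquad \cM=\cH+\cE,\qquad \tG=\tH+\frac t{4M^2}\tE .
\end{equation}
The proton Breit frame has the axes $P/W_t$, $n\sinh\beta+e_x\cosh\beta$, $e_y$
and $\Delta/D$. Their scalar products with $m$ are $1/W_t$, $\theta/W_t$, $0$ and
$-1/[D(\nu-w)]$. In that frame, as matrices in the proton spin, the
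electromagnetic current is $J=(2MG_E,\,iDG_M\sigma_y,\,-iDG_M\sigma_x,\,0)$, while
$\bar u\gamma^\mu\gamma_5u=(0,W_t\sigma_x,W_t\sigma_y,2M\sigma_z)$ and
$\bar u\gamma_5u=-D\sigma_z$. We expand spin matrices in the basis
$(1,i\sigma_y,\sigma_x,\sigma_z)$, which is orthonormal for the spin average
$\langle A,B\rangle=\frac12\mathrm{tr}A^\dagger B$. Then
\begin{align}
T_a&=\Big(\frac{2M}{W_t}\cG_a,\ \rho\theta\cM_a,\ \theta\tH_a,\
-\frac{2M\tG_a}{D(\nu-w)}\Big),\label{Tvec}\\
J_{R,L}&=(2MG_E\sinh\beta,\ DG_M\cosh\beta,\ \pm DG_M,\ 0),\nonumber\\
J_n&=(2MG_E\cosh\beta,\ DG_M\sinh\beta,\ 0,\ 0).\label{Jvec}
\end{align}
Here $J_n=n\cdot J$, and $v_{R,L}=v^x\pm iv^y$ for any vector in the frame
(\ref{frame}). By parity, the amplitude with both photon helicities reversed is
$\sigma_yT_a\sigma_y$. The products of $J_R$, $J_L$ and $\theta J_n$ with $T_a$
are $W_t\sinh\beta$ times, respectively,
\begin{equation}
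R_a=\cC_a+\xi G_M\tH_a,\qquad L_a=\cC_a-\xi G_M\tH_a,\qquad
N_a=\cC_a-\xi^2G_M\cM_a,
\label{RLN}
\end{equation}
where, in terms of the Dirac and Pauli form factors,
\begin{equation}
\cC=(1-\rho^2)G_E\cG+\rho^2G_M\cM=F_1\cH-\frac t{4M^2}F_2\cE .
\label{Cdef}
\end{equation}
The triple $(\cC,\cM,\tH)$ is equivalent to $(\cH,\cE,\tH)$.

For the lepton line, put $r=|z|^2$, $\mathcal N^2=Q/(1-r)$,
$\hat v=v^0-\bm\sigma\cdot\mathbf v$ and
$\check v=v^0+\bm\sigma\cdot\mathbf v$. The spinors for beam helicity $h=+1$ are
$u=\mathcal N(1,z)^T$ and $u'^\dagger=\mathcal N(z,1)$, so the DVCS vertex is
\begin{equation}
u'^\dagger\hat vu=-\mathcal N^2(v_R-2zv^0+z^2v_L).
\label{vertex}
\end{equation}
For final photon helicity $b$ and $\epsilon=\varepsilon_b^*$, the BH chain is
\begin{equation}
u'^\dagger\Big[\frac{\hat\epsilon(\check k'+\check q')\hat J}{2k'\cdot q'}
-\frac{\hat J(\check k-\check q')\hat\epsilon}{2k\cdot q'}\Big]u,\qquad
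\hat J=\begin{pmatrix}J_n/\tau&-J_L\\-J_R&\tau J_n\end{pmatrix}.
\end{equation}
We have $\check k=uu^\dagger$, $\check k'=u'u'^\dagger$,
$\check q'=Q(1-w)\,\mathrm{diag}(1,0)$ and
$2k'\cdot q'=2k\cdot q'/r=Q(1-w)\mathcal N^2$. In units of
$\sqrt2\mathcal N^2/[Q(1-w)]$, the chain equals
\begin{align}
b=+:\quad&-(1-w+wr)\Big(\frac{J_n}\tau-zJ_L\Big)-\bar z(\tau zJ_n-J_R)
+\frac{J_n}\tau-\frac{J_R}z+\tau J_n-zJ_L,\nonumber\\
b=-:\quad&-z^2\Big(\frac{J_n}\tau-zJ_L\Big)-z(\tau zJ_n-J_R)
+\frac{w+r-wr}{\bar z}\Big(\frac{zJ_n}\tau-J_R\Big)
+\frac z{\bar z}(\tau J_n-zJ_L).
\end{align}
These expressions reduce to $-(1-r)B(z)$ and
$-(1-r)(z/\bar z)\sigma_yB(1/z)\sigma_y$, with
$B(z)=J_R/z-2\tau J_n+wzJ_L$. Including the photon propagators and using
Eq.~(\ref{vertex}), the squared amplitude is
\begin{equation}
|\mathcal T|^2=\frac{2e^6}{Q^2}\big[\|A(z)\|^2+\|A(1/z)\|^2\big],\qquad
A(z)=\frac{B(z)}{Qw(1-w)}
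+e_\ell\,\frac{T_++\sqrt2zT_0+z^2T_-}{\big|1-|z|^2\big|}.
\label{master}
\end{equation}
The two terms are the two helicities of the final photon. The lepton charge is
$e_\ell=\pm1$, and the opposite beam helicity follows from $z\to\bar z$.

To expand Eq.~(\ref{master}), write $|z|=e^{-\eta}$, so that $\cosh\eta=c/s$,
$\sinh\eta=1/s$ and $|z|/(1-r)=s/2$. Let $K$ be the scalar product of the
coefficient of $z^i$ in $B$ with the coefficient of $z^j$ in the DVCS numerator.
Summed over $z$ and $1/z$, this pair contributes
\[
s\big\{\re K\cosh[(i+j-1)\eta]\cos[(j-i)\psi]
+h\im K\sinh[(i+j-1)\eta]\sin[(j-i)\psi]\big\}
\]
to the real part of the cross term. The squared DVCS term is expanded in the same
way. The result is
\begin{align}
\Sigma&\equiv\frac{Q^2}{e^6}\big(|\mathcal T|^2-|\mathcal T_{\rm BH}|^2\big)
=\frac{8e_\ell}{\delta\xi(1-w)}\,\mathcal I+\mathcal D,\label{Sigma}\\
\mathcal I&=S_1\frac{(c^2+1)X}{s^2}+S_2c+S_3X+S_4c\Big(\frac{2X^2}{s^2}-1\Big)
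+S_5X\Big(\frac{4X^2}{s^2}-3\Big)-\frac{2hY}{s^2}(cS_6+XS_7),\label{Int}\\
\mathcal D&=(1+X^2)\Gamma_U+(c^2-X^2)\Gamma_V+2s^2\Gamma_0
+2\sqrt2\,(cX\re\Gamma_\times+hY\im\Gamma_\times).\label{Dsq}
\end{align}
The seven linear structure functions are
\begin{align}
S_1&=\re(R_++wL_-),& S_2&=\re(\sqrt2wL_0-\delta N_+),&
S_3&=\re(wL_+-\sqrt2\delta N_0),\nonumber\\
S_4&=\re(\sqrt2R_0-\delta N_-),& S_5&=\re R_-,\nonumber\\
S_6&=\im(R_+-wL_-),& S_7&=\im(\sqrt2R_0+\delta N_-).\label{S}
\end{align}
With the notation $f_{U,V}=f_+\pm f_-$ for any triple $f_a$, the five real
quadratic ones are given by $\Gamma_{U,V,0}=\|T_{U,V,0}\|^2$ and
$\Gamma_\times=\langle T_0,T_U\rangle$, where
\begin{equation}
\langle T_i,T_j\rangle=(1-\rho^2)\cG_i^*\cG_j
+\theta^2\big(\rho^2\cM_i^*\cM_j+\tH_i^*\tH_j\big)
+\frac{4M^2\,\tG_i^*\tG_j}{D^2(\nu-w)^2}.
\label{Gram}
\end{equation}
As checks, Eq.~(\ref{Gram}) is the bilinear form (34) of Ref.~\cite{BMMP}, and
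$R_+$ is the combination (31) of that paper. At large $Q^2$, where
$c\to(2-y)/y$, the $S_1$ and $S_6$ terms reproduce its leading harmonics (30).

The form factors $\tG_a$ are absent from Eq.~(\ref{S}), in line with the known
absence of $\tE$ from the unpolarized interference~\cite{BMK,BMJ}. They enter
Eq.~(\ref{Dsq}) only through $\Phi(\tG)$, where
\[
\Phi(f)=\big(|f_U|^2,\ |f_V|^2,\ |f_0|^2,\ f_0^*f_U\big).
\]
This proves our first result.

\medskip\noindent
(I) \emph{At every $Q^2$, beam energy, charge and helicity, the cross section is
invariant under}
\begin{equation}
(\tG_U,\tG_0)\to e^{i\varphi_1}(\tG_U,\tG_0),\qquad
\tG_V\to e^{i\varphi_2}\tG_V,\qquad \cH_a,\ \cE_a,\ \tH_a\ \text{fixed}.
\label{torus}
\end{equation}
\emph{For constant phases, this map takes $Q^2$-independent CFFs to
$Q^2$-independent CFFs.}
\medskip

Our main result is that there is no other ambiguity, continuous or discrete.

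\medskip\noindent
(II) \emph{Fix $x_B$, $t$ and the lepton charge, and let the CFFs be independent
of $Q^2$. Choose one beam energy and five values of $Q^2$, outside a set of
measure zero that does not depend on the CFFs. At each $Q^2$, take the cross
sections for both beam helicities at five distinct angles $0<\phi<\pi$. If}
\begin{equation}
\im\cC_+\ne0,\qquad \cC_++\cC_-\ne0,
\label{cond}
\end{equation}
\emph{then these cross sections determine the nine complex CFFs $\cH_a$, $\cE_a$,
$\tH_a$ uniquely, and the three $\tE_a$ up to exactly the transformations
(\ref{torus}). If (\ref{cond}) fails, the nine CFFs have at most four solutions.}
\medskip

To prove this, note from Eq.~(\ref{Gram}) that $(\nu-w)^2$ times each of the five
quadratic structure functions is a polynomial of degree at most two in $w$. We
treat their 15 coefficients as independent unknowns. Equation~(\ref{S}) contains
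16 more: the real and imaginary parts of $\cC_a,\cM_a,\tH_a$, except $\im\cM_+$
and $\im\cM_0$. Thus $\Sigma$ is linear in 31 real unknowns. We solve for them in
the order shown in Table~\ref{tab}, and then recover the CFFs.

\begin{table}[t]
\begin{tabular}{|c|l|c|}
\hline
Measured quantity & Unknowns fixed by its $Q^2$ dependence & Number\\
\hline
$S_4+4\alpha S_5$ & real parts of $\cC_0,\ \tH_0,\ \cC_-,\ \tH_-,\ \cM_-$ & 5\\
$S_1$ & real parts of $\cC_+,\ \tH_+$ & 2\\
$S_7$ & imaginary parts of $\cC_0,\ \tH_0,\ \cC_-,\ \cM_-$ & 4\\
$S_6$ & imaginary parts of $\cC_+,\ \tH_+,\ \tH_-$ & 3\\
$\im\Gamma_\times$ & its polynomial coefficients & 3\\
$\Pi$ & $\re\cM_+$, $\re\cM_0$, coefficients of $\Gamma_{U,V,0}$ and
$\re\Gamma_\times$ & 14\\
\hline
\end{tabular}
\caption{Linear stage of the reconstruction. Each row uses only the data and the
rows above it. The quantities $\alpha$ and $\Pi$ are defined in
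Eqs.~(\ref{line}) and (\ref{Pi}).}
\label{tab}
\end{table}

The beam energy enters through $(k+k')\cdot p=(2/y-1)\,q\cdot p$. In the frame
(\ref{frame}), $p^0=\frac Q4[(1+w)/\xi+1-w]$ and $p^x=Q\tau\theta/(2\xi)$. A
setting $(Q^2,E_b)$ is therefore a line in the $(c,X)$ plane,
\begin{equation}
X=\alpha c-\lambda,\qquad
\alpha=\frac{\delta\,\ell(w)}{4w(\nu-w)},\qquad
\lambda=\frac{\delta\,\xi\,(w-w_0)}{2x_Bw\,w_0},
\label{line}
\end{equation}
where $\ell(w)=\nu+1+(\nu-3)w$ and $w_0=-t/(4ME_bx_B)=wy/2$. In the physical
region, $0<w_0<w<1$ and $\alpha,\lambda>0$. We exclude the finitely many values
of $w$ at which $\alpha=\lambda$.

On this line, the helicity-odd part of $s^2\Sigma/Y$ is a quadratic polynomial in
$c$. Its leading coefficient gives $\im\Gamma_\times$. Its constant term then
gives $S_7$, and its linear term gives $S_6$. The helicity-even part of
$s^2\Sigma$ is a quartic polynomial in $c$, so five angles determine it. Its
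values at $c=\pm1$ receive nothing from $\mathcal D$, and they give
\begin{equation}
S_1+S_4Z+2S_5Z^2\qquad\text{at}\qquad Z=\alpha\mp\lambda .
\label{poles}
\end{equation}
The difference of these two numbers gives $S_4+4\alpha S_5$.

We now use two elementary facts. First, $\delta^2$ is rational in $w$ and has a
simple pole at infinity. Hence $\delta$ is not rational, and a relation
$f+\delta g=0$ with rational $f,g$ forces $f=g=0$. Second, the coefficients of
$N$ linearly independent analytic functions are fixed by the values of their sum
at almost any $N$ points. For the first five rows of Table~\ref{tab}, it thus
suffices to check linear independence.

Suppose that $S_4+4\alpha S_5$ vanishes for all $w$. By the first fact,
\[
\re R_0=0,\qquad w(\nu-w)\re N_-=\ell\,\re R_- .
\]
The first equation gives $\re\cC_0=\re\tH_0=0$. In the second, $\ell(0)\ne0$
forces $\re R_-=\kappa w/(\nu-w)$ for a constant $\kappa$, so that
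\[
(\nu-w)^2\re\cC_--(1-w)^2G_M\re\cM_-=\kappa\,\ell(w).
\]
The $w^2$ terms give $G_M\re\cM_-=\re\cC_-$. The left side is then
$(\nu-1)(\nu+1-2w)\re\cC_-$. Since $\nu\ne1$, the polynomials $\nu+1-2w$ and
$\ell$ are not proportional. Hence $\kappa=\re\cC_-=0$, and all five unknowns of
the first row vanish. The next four rows involve the sets $\{1,\xi\}$,
$\{1,\xi,\delta,\delta\xi^2\}$, $\{1,\xi,w\xi\}$ and $\{1,w,w^2\}$, each of which
is linearly independent.

After subtraction of all terms now known, the helicity-even part of $\Sigma$ is
$8e_\ell\Pi/(\nu-w)^2$, with
\begin{equation}
\Pi=(\nu-w)(\mu_+c+\mu_0X)+\gamma_1X^2+2\gamma_2cX+\gamma_3c^2+\gamma_4 .
\label{Pi}
\end{equation}
Here $\mu_+=G_M\re\cM_+$, $\mu_0=\sqrt2G_M\re\cM_0$, and
\[
(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=\tfrac18e_\ell(\nu-w)^2
\big(\Gamma_U-\Gamma_V,\ \sqrt2\re\Gamma_\times,\ \Gamma_V+2\Gamma_0,\
\Gamma_U-2\Gamma_0\big)
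\]
are quadratic polynomials in $w$. The coefficients of $c^2$, $c$ and $1$ at five
settings give 15 linear equations for 14 unknowns. The homogeneous equations are
\begin{align}
\alpha^2\gamma_1+2\alpha\gamma_2+\gamma_3&=0,\nonumber\\
(\nu-w)(\mu_++\alpha\mu_0)-2\lambda(\alpha\gamma_1+\gamma_2)&=0,\label{hom}\\
\lambda^2\gamma_1+\gamma_4-(\nu-w)\lambda\mu_0&=0.\nonumber
\end{align}
The minors of this system are rational functions of five points $(w,\delta)$ on
the complex curve $\delta^2=4w/\theta^2$. This curve is irreducible because
$\delta$ is not rational. A minor that is nonzero for one choice of points,
physical or not, is therefore nonzero for almost all physical choices.

We exclude the beam energy, if there is one, for which $\theta(w_0)=0$. As the
first two points we take $w=w_0$ with both signs of $\delta$. There $\lambda=0$
and $\alpha=\pm\alpha_0\ne0$, since $\ell>0$ on $(0,1)$. Equations~(\ref{hom})
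give $\mu_+=\mu_0=0$ and
\begin{equation}
\gamma_2=\gamma_3+\alpha_0^2\gamma_1=\gamma_4=0\qquad\text{at }w=w_0 .
\label{atw0}
\end{equation}
At three further distinct values $w_j$ with $\lambda_j\ne0$, they give
$(\gamma_2,\gamma_3,\gamma_4)=(-\alpha_j,\alpha_j^2,-\lambda_j^2)\,\gamma_1$. Any
quadratic obeys $\gamma(w_0)=\sum_jl_j\gamma(w_j)$, with nonzero Lagrange weights
$l_j$. Equation~(\ref{atw0}) thus becomes
\begin{equation}
\sum_{j=1}^3l_j\,\gamma_1(w_j)\,
\big(\alpha_j,\ \alpha_j^2+\alpha_0^2,\ \lambda_j^2\big)=0 .
\end{equation}
The functions $\alpha$, $\alpha^2+\alpha_0^2$ and $\lambda^2$ are nonzero and
linearly independent. Indeed, the first is odd in $\delta$ and the others are
even, and as $w\to\infty$ the second is bounded while the third grows like $w$.
We can therefore choose the $w_j$ so that the three vectors in the sum are
independent. Then $\gamma_1(w_j)=0$, and all four quadratics vanish at three
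points, hence identically. The system has rank 14, which completes
Table~\ref{tab}.

It remains to find $\im\cM_+$, $\im\cM_0$ and $\tG_a$. The functions $1$,
$\theta^2$ and $(\nu-w)^{-2}$ in Eq.~(\ref{Gram}) are linearly independent,
because $(\nu-w)^2$, $(1-w)^2$ and $1$ are. The 15 polynomial coefficients
therefore give $\Phi(\cG)$, $\rho^2\Phi(\cM)+\Phi(\tH)$ and $\Phi(\tG)$
separately. All $\tH_a$ are known, so $\Phi(\cM)$ is known. We also know $\cG_-$
and $\cM_-$, and $|f_U|^2+|f_V|^2=2|f_+|^2+2|f_-|^2$ then gives $|\cG_+|$ and
$|\cM_+|$. The real parts and moduli of $\cM_+$ and $\cM_0$ leave at most four
solutions. If $\im\cC_+\ne0$, Eq.~(\ref{Cdef}) gives
\begin{equation}
\im\cM_+=\frac{|\cC_+|^2+\rho^4G_M^2|\cM_+|^2-(1-\rho^2)^2G_E^2|\cG_+|^2
-2\rho^2G_M\re\cC_+\re\cM_+}{2\rho^2G_M\im\cC_+}.
\label{ImM}
\end{equation}
Now $\cG_U$ and $\cM_U$ are known, and one of them is nonzero because
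$\cC_U\ne0$. The product $\cG_0^*\cG_U$ or $\cM_0^*\cM_U$ fixes $\cG_0$ or
$\cM_0$, and $\cC_0$ fixes the other. Finally, $\Phi(\tG)$ consists of
$|\tG_V|^2$ and the Gram matrix of $(\tG_0,\tG_U)$. It determines $\tG_a$ up to
exactly the two phases (\ref{torus}). This proves (II).

The assumption of exact scaling can be weakened. Let each CFF be a finite sum of
real powers of $\mathcal L=\ln(Q^2/\Lambda^2)>0$, with fixed $\Lambda$ and with
unknown coefficients and exponents. This class includes polynomials in $\ln Q^2$
of any degree.

\medskip\noindent
(II$'$) \emph{Within this class, for almost every beam energy, the cross sections
on an interval of $Q^2$ give the conclusions of (II) at each $Q^2$ of the
interval.}
\medskip

Indeed, the class is closed under products and complex conjugation. The
difference of $\Sigma$ between two solutions is thus a finite sum
$\sum_j\mathcal L^{d_j}\Sigma_j$ with distinct exponents $d_j$, where each
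$\Sigma_j$ has the 31-parameter form used above. Each coefficient of the two
polynomials in $c$ gives a relation $\sum_j\mathcal L^{d_j}g_j(w)=0$ with
algebraic functions $g_j$. Continue it analytically to $w\to0^+$. There each
nonzero $g_j$ behaves as a power of $w$, so different terms have different orders
of growth and cannot cancel. Hence every $\Sigma_j$ vanishes, and the linear
stage shows that its 31 parameters vanish. The two solutions then have the same
31 parameters at each $Q^2$, and the last step of the proof of (II) applies.

Power corrections to the CFFs lie outside this class. To allow for them, we now
consider a single bin $(x_B,t,Q^2)$, with all 24 parameters free and with
experimental errors. Let $\chi^2$ be formed from the measured cross sections with
a fixed positive definite covariance matrix. We assume that the data include a
helicity-averaged cross section at some angle $0<\phi<\pi$. Although $\chi^2$ is
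a quartic function of the CFFs, the following holds.

\medskip\noindent
(III) \emph{The minimum of $\chi^2$ over the other 18 parameters is a convex
function of $(\cH_+,\cE_+,\tH_+)$. On any nonempty region $\chi^2\le\chi_0^2$, the
extreme values of the real and imaginary parts of all four helicity-conserving
CFFs are finite, and each is the exact optimum of a convex program.}
\medskip

The proof uses the lifting and rank-reduction ideas of semidefinite
programming~\cite{SDP}. Split Eq.~(\ref{Tvec}) as $T_a=(\mathbf t_a,\zeta_a)$,
with $\mathbf t_a\in\mathbb C^3$. Regard the $\mathbf t_a$ and the $\Gamma$'s as
independent variables, subject to
\begin{equation}
\Omega\equiv
\begin{pmatrix}\Gamma_0&\Gamma_\times\\ \Gamma_\times^*&\Gamma_U\end{pmatrix}
-(\mathbf t_0,\mathbf t_U)^\dagger(\mathbf t_0,\mathbf t_U)\succeq0,\qquad
\Gamma_V-|\mathbf t_V|^2\ge0 .
\label{LMI}
\end{equation}
By the Schur complement criterion these are linear matrix inequalities, so they
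define a convex set. The cross sections are affine in these variables, so
$\chi^2$ is convex. Every set of CFFs satisfies (\ref{LMI}), with
$\Omega=(\zeta_0,\zeta_U)^\dagger(\zeta_0,\zeta_U)$.

Conversely, take any point satisfying (\ref{LMI}). Choose a real unit vector
$\mathbf d$ orthogonal to the first three components of $J_R$, and replace
$\mathbf t_0$ by $\mathbf t_0+i\kappa\mathbf d$ at fixed $\Gamma$'s, with
$\kappa\ge0$. The vectors (\ref{Jvec}) are real, so $R_0$, $\re L_0$ and
$\re N_0$ do not change. By Eq.~(\ref{S}), no cross section changes. The upper
left entry of $\Omega$ tends to $-\infty$ as $\kappa$ grows. There is thus a
largest $\kappa$ with $\Omega\succeq0$, and at that value $\Omega$ has rank at
most one. Factorizing it gives $\zeta_0$ and $\zeta_U$, and we take
$|\zeta_V|^2=\Gamma_V-|\mathbf t_V|^2$. We obtain true CFFs with the same
$\chi^2$, the same $\mathbf t_\pm$ and the same $\Gamma$'s.

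The profile of $\chi^2$ in $\mathbf t_+$ is therefore a partial minimum of a
convex function over a convex set, and is convex. The limits on $\cH_+$, $\cE_+$
and $\tH_+$ are extrema of linear functions on the set defined by (\ref{LMI}) and
$\chi^2\le\chi_0^2$. Since the phases of $\zeta_U$ and $\zeta_V$ are free, the
largest value of $\re(e^{-i\varphi}\tE_+)$ is the maximum on that set of the
concave function
\begin{equation}
\frac{4M^2}{D^2}\re(e^{-i\varphi}\tH_+)+\frac{M(\nu-w)}D
\Big(\sqrt{\Gamma_U-|\mathbf t_U|^2}+\sqrt{\Gamma_V-|\mathbf t_V|^2}\Big).
\end{equation}
Finally, a bound on $\chi^2$ bounds the helicity-averaged cross section. By
Eq.~(\ref{master}), it bounds the quadratic $T_++\sqrt2zT_0+z^2T_-$ at the four
distinct points $z$, $\bar z$, $1/z$ and $1/\bar z$, and hence bounds every CFF.
This proves (III). No model range for the CFFs, such as that used in
Ref.~\cite{Guidal}, is needed.

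These results bear directly on Ref.~\cite{HallA}, where the sensitivity to $\cE$
and $\tE$ is attributed to $Q^2$-dependent kinematic weights. For $\cE$, result
(II) shows that this mechanism works and extends it to the helicity-flip CFFs.
However, $\im(\cH_++\cE_+)$ drops out of the interference at fixed $\cC_+$. The
separation of $\im\cE_+$ from $\im\cH_+$ thus rests on the squared DVCS term,
through Eq.~(\ref{ImM}). For $\tE$, the mechanism gives only $\Phi(\tG)$. Since
$\tG_+=(\tG_U+\tG_V)/2$, the values of $\tE_+$ related by (\ref{torus}) fill the
annulus
\begin{equation}
\frac{2M^2}{|t|}\Big||\tG_U|-|\tG_V|\Big|\ \le\
\Big|\tE_++\frac{4M^2}t\tH_+\Big|\ \le\
\frac{2M^2}{|t|}\Big(|\tG_U|+|\tG_V|\Big).
\end{equation}
For example, the replacement $\tE_a\to-\tE_a-8M^2\tH_a/t$ changes no cross
section. At $t=-0.345$~GeV$^2$ it reads $\tE_a\to-\tE_a+20.4\,\tH_a$. A fit at
common $(x_B,t)$ therefore cannot single out $\re\tE_+$ and $\im\tE_+$, whatever
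the precision of the data, unless the annulus is a point. Setting the
helicity-flip CFFs to zero still leaves a circle.

Each setting $(Q^2,E_b)$ supplies at most eight independent numbers per $t$ bin,
namely the coefficients of the quartic and quadratic polynomials in $c$. Five
settings are the minimum for our linear stage, which has 21 helicity-even
unknowns. The Hall A data have three, four and two settings at $x_B=0.36$, $0.48$
and $0.60$. With two settings, each evaluated at a single $Q^2$, the Jacobian of
the 24-parameter fit has at least eight null directions. We have not settled
whether the nonlinear relations among the 31 unknowns make three or four settings
sufficient. Results (II) and (II$'$) concern exact cross sections and do not
estimate the attainable precision, and no data have been refitted here.

Result (III) can be applied bin by bin to existing cross sections. Under the
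scaling assumption of Ref.~\cite{HallA}, five $Q^2$ settings at one electron
energy define a measurement of nine complex CFFs that needs neither positrons nor
a polarized target. Measuring the two remaining phases requires polarization
information beyond that of the beam.

\end{document}
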